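\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{A\arabic{condition}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\tp}{\mathrm T}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Edgeworth expansion for products of non-negative matrices]
{Necessary and sufficient conditions for the Edgeworth expansion of the coefficients of products of non-negative random matrices}
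\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G_n=g_n\cdots g_1$ be a product of independent and identically distributed non-negative $d\times d$ matrices. We determine all laws of $g_1$ for which $\log\langle f,G_nv\rangle$ has a first-order Edgeworth expansion, uniformly over non-negative unit vectors $f,v$. No comparability between the entries of $g_1$ is needed, and the moment condition that we find is weaker than a third moment. Under a second moment condition we obtain the exact order of the error in the central limit theorem, and hence a necessary and sufficient condition for the Berry--Esseen bound. As an application we characterize the validity of the Edgeworth expansion for the spectral radius, and show that this expansion has no drift term. The proofs rest on a spectral analysis of the product stopped at the first time when its rows become comparable.
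\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and objectives}

Let $d\ge2$, let $(e_i)$ be the canonical basis of $\R^d$, and put $\one=\sum_ie_i$. Write $\G$ for the set of $d\times d$ matrices $g=(g^{i,j})$ with non-negative entries, and $g>0$ if all entries are positive. The norm $\|\cdot\|$ of a vector or of a matrix is the sum of the absolute values of its entries, and $\rho(g)$ is the spectral radius. Let $\cS=\{v\in\R_+^d:\|v\|=1\}$, let $\cS^\circ$ be the set of positive vectors in $\cS$, and put $g\cdot v=gv/\|gv\|$. We denote by $\iota(g)$ the smallest of the $2d$ row sums and column sums of $g$, and call $g$ \emph{allowable} if $\iota(g)>0$. We use the convention $\log0=-\infty$. The constants $c,C>0$ and $a\in(0,1)$ may change at each occurrence.

Let $(g_n)_{n\ge1}$ be independent matrices with law $\mu$ on $\G$, and set
\[
G_n=g_n\cdots g_1,\qquad T_n=\log\|G_n\|.
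\]
The central limit theorem for $\log\langle f,G_nv\rangle$ goes back to Furstenberg and Kesten \cite{FK60}, who assumed that the ratio of any two entries of $g_1$ is bounded. Hennion \cite{Hen97} removed this assumption. Xiao, Grama and Liu \cite[Theorem 1.1]{XGL} obtained the first-order Edgeworth expansion for the coefficients. They assume non-arithmeticity, $\E|\log\|g_1\||^3<\infty$, and a weakened Furstenberg--Kesten condition: for some $\varkappa>1$, the law $\mu$ is carried by
\begin{equation}\label{Gkappa}
\G_\varkappa=\{g>0:\ g^{i,j}\le\varkappa g^{i',j}\text{ for all }i,i',j\},
\end{equation}
and $0$ is not in the closed semigroup generated by $\supp\mu$. (For $v$ on the boundary of $\cS$ one more hypothesis is needed; see Example \ref{ex1}.)

Without comparability of the entries, Cuny, Dedecker and Merlev\`ede \cite{CDM} proved the Berry--Esseen bound for $\log\|G_nv\|$ and $T_n$. They assume third moments for the logarithms of both the largest and the smallest column sum. For the coefficients and the spectral radius they need a further integrability condition to reach the rate $n^{-1/2}$; see also the recent account by Cai, Shao, Xiao and Zhang \cite{CSXZ}, who settle the third moment problem for the norm of products of invertible matrices. Under exponential moments, Edgeworth expansions are known for the norm cocycle \cite{BM16} and for the coefficients of invertible matrices \cite{XGL-GL}. All these results give sufficient conditions.

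Our first objective is to find exactly which laws $\mu$ on $\G$ satisfy the conclusion of \cite[Theorem 1.1]{XGL}. Our second objective is to find the exact rate in the central limit theorem. For sums of independent variables the answers are due to Ibragimov \cite{Ibr66,Ibr67} and, for two-sided bounds, to Osipov, Rozovskii and Hall; see \cite{Hall}. Gou\"ezel \cite{Gou10} extended Ibragimov's criteria for rates to Birkhoff sums of Gibbs--Markov maps. For matrix coefficients there are two separate sources of error: the tails of the norm of a stopped product, and the small rows and columns of the factors at the two ends of $G_n$. The large deviation results of \cite{XGL} are not considered here.

\subsection{Edgeworth expansion and Berry--Esseen theorem}

We use four conditions. The first is that of \cite{Hen97}.

\begin{condition}\label{A1}
The matrix $g_1$ is almost surely allowable, and $\P(G_k>0)>0$ for some $k\ge1$.
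\end{condition}

Under \ref{A1}, fix any $k$ and $\varkappa>1$ such that $p:=\P(G_k\in\G_\varkappa)>0$, and define
\[
\tau=\min\{n\ge1:G_n\in\G_\varkappa\},\qquad Y=\log\|G_\tau\|.
\]
The time $\tau$ has an exponential tail. Our results hold for every such choice of $k$ and $\varkappa$. In the setting of \cite{XGL} one has $\tau=1$ and $Y=\log\|g_1\|$.

\begin{condition}\label{A2}
As $x\to\infty$, $x^3\P(|Y|>x)\to0$ and $\E[Y^3;|Y|\le x]$ has a finite limit.
\end{condition}

\begin{condition}\label{A3}
There are no $t>0$ and $\theta\in\R$ such that, for every $n\ge1$, $\rho(G_n)^{it}=e^{in\theta}$ almost surely on $\{G_n>0\}$.
\end{condition}

\begin{condition}\label{A4}
$\E L(g_1)<\infty$, where $L(g)=\log(\|g\|/\iota(g))$.
\end{condition}

Condition \ref{A2} is Ibragimov's condition for $Y$; it is weaker than $\E|Y|^3<\infty$. Condition \ref{A3} is non-arithmeticity, and Lemma \ref{lem-arith} gives its usual cohomological form. Condition \ref{A4} asks for a \emph{first} moment only.

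Under \ref{A1}, the vectors $g_1\cdots g_n\cdot\one$ and $g_1^\tp\cdots g_n^\tp\cdot\one$ converge almost surely in $\cS^\circ$. Let $U$ and $V$ be \emph{independent} vectors with the respective limit laws $\nu$ and $\nu^*$. If moreover $\E Y^2<\infty$, we show in Proposition \ref{prop-Lambda} that there are $\lambda\in\R$ and $\sigma\ge0$ with
\begin{equation}\label{CLT}
(T_n-n\lambda)/\sqrt n\longrightarrow\mathcal N(0,\sigma^2)\quad\text{in law}.
\end{equation}
Let $\Phi$ and $\phi$ be the standard normal distribution function and density.

\begin{theorem}\label{thm-main}
Let $\mu$ be any probability measure on $\G$. The following are equivalent.

\noindent{\rm(i)} There are $\lambda,m_3\in\R$, $\sigma>0$ and a function $b:\cS\times\cS\to\R$ such that, as $n\to\infty$, uniformly in $f,v\in\cS$ and $y\in\R$,
\begin{multline}\label{Edge}
\P\left(\frac{\log\langle f,G_nv\rangle-n\lambda}{\sigma\sqrt n}\le y\right)\\
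=\Phi(y)+\frac{m_3}{6\sigma^3\sqrt n}(1-y^2)\phi(y)-\frac{b(f,v)}{\sigma\sqrt n}\phi(y)+o\Big(\frac1{\sqrt n}\Big).
\end{multline}

\noindent{\rm(ii)} Conditions \ref{A1}, \ref{A2}, \ref{A3} and \ref{A4} hold.

In this case \eqref{Edge} is uniform for $f,v$ in any compact subset of $\R^d_+\setminus\{0\}$, the constants $\lambda,\sigma$ are those of \eqref{CLT}, $m_3$ is given by \eqref{m3}, and
\[
b(f,v)=\E\log\frac{\langle f,U\rangle\langle V,v\rangle}{\langle V,U\rangle}.
\]
\end{theorem}

Moments of $Y$ can be checked on finitely many products of deterministic length.

\begin{proposition}\label{prop-mom}
Assume \ref{A1} and let $q\ge1$. Then $\E|Y|^q<\infty$ if and only if $\E|T_m|^q<\infty$ for $1\le m<2^d$. In this case $\E|T_n|^q\le Cn^q$ for all $n$, and $\E[e^{c\tau}|Y|^q]<\infty$ for some $c>0$. If $\E(\log^+\|g_1\|)^3<\infty$, then \ref{A2} is equivalent to $\E|Y|^3<\infty$.
\end{proposition}

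Our method uses only that a coefficient is monotone and homogeneous in the matrix. Call a Borel function $F:\G\to[0,\infty)$ a \emph{gauge} if it is non-decreasing in each entry, $F(cg)=cF(g)$ for $c>0$, and $F(\one\one^\tp)>0$. Examples are the coefficients, the norm, the trace, the spectral radius and the smallest entry. A family of gauges is \emph{bounded} if $\log F(\one\one^\tp)$ is bounded on it. Put
\begin{gather*}
W_F=\log F(UV^\tp),\qquad
\Phi_{n,F}(y)=\P\left(\frac{\log F(G_n)-n\lambda}{\sigma\sqrt n}\le y\right),\\
D_n(F)=\sup_{y}|\Phi_{n,F}(y)-\Phi(y)|.
\end{gather*}
We write $D_n(f,v)$ when $F(g)=\langle f,gv\rangle$.

\begin{theorem}\label{thm-gauge}
Assume \ref{A1} and \ref{A3}, and let $F$ be a gauge. The expansion
\begin{equation}\label{EdgeF}
\Phi_{n,F}(y)=\Phi(y)+\frac{m_3}{6\sigma^3\sqrt n}(1-y^2)\phi(y)-\frac{b_F}{\sigma\sqrt n}\phi(y)+o\Big(\frac1{\sqrt n}\Big)
\end{equation}
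holds uniformly in $y$, for some $\lambda,m_3,b_F\in\R$ and $\sigma>0$, if and only if \ref{A2} holds and $\E|W_F|<\infty$. Then $b_F=\E W_F-\E\log\langle V,U\rangle$. The expansion is uniform over any family of gauges for which the variables $W_F$ are uniformly integrable.
\end{theorem}

We turn to the rate of convergence, for which \ref{A3} is not required. Set
\begin{align*}
\delta_n&=\E[Y^2;|Y|>\sqrt n]+\frac1n\E[Y^4;|Y|\le\sqrt n]+\frac1{\sqrt n}\big|\E[Y^3;|Y|\le\sqrt n]\big|,\\
w_n(F)&=\E\min\{1,|W_F|/\sqrt n\},\qquad \ee_n(F)=\delta_n+w_n(F)+n^{-1/2}.
\end{align*}
The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants for all large $n$.

\begin{theorem}\label{thm-rate}
Assume \ref{A1}, $\E Y^2<\infty$ and $\sigma>0$. Uniformly over any bounded family of gauges,
\begin{equation}\label{rateF}
D_n(F)+n^{-1/2}\asymp\ee_n(F).
\end{equation}
Moreover,
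\begin{equation}\label{ratecoef}
\max_{i,j}D_n(e_i,e_j)\asymp\sup_{f,v\in\cS}D_n(f,v)\asymp\delta_n+\E\min\Big\{1,\frac{L(g_1)}{\sqrt n}\Big\}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor-BE}
Let $\mu$ be any probability measure on $\G$, and let $0<\alpha\le1$. The bound $\max_{i,j}D_n(e_i,e_j)=O(n^{-\alpha/2})$ holds for some $\lambda\in\R$ and $\sigma>0$ if and only if \ref{A1} holds, $\P(|Y|>x)=O(x^{-2-\alpha})$, the variance in \eqref{CLT} is positive, and
\begin{itemize}
\item for $\alpha<1$: $\P(L(g_1)>x)=O(x^{-\alpha})$;
\item for $\alpha=1$: \ref{A4} holds and $\sup_x|\E[Y^3;|Y|\le x]|<\infty$.
\end{itemize}
\end{corollary}

\subsection{Applications}

For the spectral radius, condition \ref{A4} and the drift term both disappear.

\begin{theorem}\label{thm-rho}
Assume \ref{A1}.

\noindent 1. The expansion \eqref{EdgeF} holds for $F=\rho$ if and only if \ref{A2} and \ref{A3} hold. It then reads
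\[
\P\left(\frac{\log\rho(G_n)-n\lambda}{\sigma\sqrt n}\le y\right)=\Phi(y)+\frac{m_3}{6\sigma^3\sqrt n}(1-y^2)\phi(y)+o\Big(\frac1{\sqrt n}\Big).
\]
\noindent 2. If $\E Y^2<\infty$ and $\sigma>0$, then $D_n(F)+n^{-1/2}\asymp\delta_n+n^{-1/2}$ when $F$ is the spectral radius, the trace or the norm.
\end{theorem}

The third moment assumption of \cite{CDM} gives $\E|T_m|^3<\infty$ for all $m$. Hence, when $\sigma>0$, it yields the rate $n^{-1/2}$ for the spectral radius with no further integrability. The next example shows that much less than that assumption is needed, even for the entries.

\begin{example}\label{ex2}
Let $d=2$ and $\alpha>0$. Choose a diagonal position uniformly at random, put $1$ there and $e^{-\xi}$ in the three other positions, and multiply the matrix by $e^\eta$. Here $\eta$ is standard normal, $\P(\xi>x)=x^{-\alpha}$ for $x\ge1$, and all choices are independent. Then \emph{\eqref{Edge} holds if and only if $\alpha>3/2$}.

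Indeed, \ref{A1} and \ref{A3} are clear, $\log\|g_1\|$ has all moments, and $L(g_1)=\xi_1+O(1)$. Bound $\|G_m\|$ from below by the product of the $(i,i)$ entries, where $i$ is the position chosen by the factor with the largest $\xi_j$. This gives $|T_m|\le\sum_{j\le m}|\eta_j|+m\xi'+Cm$, where $\xi'$ is the second largest $\xi_j$, whose tail is $O(x^{-2\alpha})$. If $g_1$ and $g_2$ choose different positions, then $\|G_2\|\le8e^{\eta_1+\eta_2-\min(\xi_1,\xi_2)}$. By Proposition \ref{prop-mom}, \ref{A2} holds exactly when $\alpha>3/2$. For $3/2<\alpha\le2$, the logarithms of the smallest row sum and of the smallest column sum do not even have a second moment.
\end{example}

\begin{example}\label{ex1}
Condition \ref{A4} does not follow from the hypotheses of \cite{XGL}. Let $\eta-1$ be standard exponential, $\xi=e^\eta$, and
\[
g=e^\eta\begin{pmatrix}1-e^{-\xi}&e^{-\xi}\\1-e^{-\xi}&e^{-\xi}\end{pmatrix}.
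\]
This law is non-arithmetic and is carried by $\G_\varkappa$, all products have norm at least $1$, and $\log\|g\|$ has all moments. However $\log G_n^{1,2}=\eta_1+\dots+\eta_n-\xi_1$, and for this entry $W_F$ has the law of $-\xi-\log2$. Since $\P(\xi>x)=e/x$ for $x\ge e$, \eqref{rateF} gives $D_n(e_1,e_2)\asymp n^{-1/2}\log n$. Thus \ref{A4} has to be added to Theorems 1.1 and 1.2 of \cite{XGL} if $v$ may have zero coordinates. It is automatic under the original Furstenberg--Kesten condition.
\end{example}

The proofs use the Nagaev--Guivarc'h method, applied to positive matrices under weak moment assumptions by Hennion and Herv\'e \cite{HH08}. Our hypotheses do not provide three derivatives of the perturbed operator, and we use only its continuity. Its leading eigenvalue is expanded by inducing at time $\tau$, in the spirit of Gou\"ezel \cite{Gou05,Gou10}. The gauge enters only through the first and last $\lceil\log^2n\rceil$ factors. The lower bounds adapt the leading term approach of \cite{Hall}.

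\section{Spectral gap theory for the norm cocycle}

In this section and the next, \ref{A1} is in force. This section uses no moment condition.

\subsection{Preliminary statements}

Equip $\cS^\circ$ with the complete Hilbert metric $\mathbf d(x,y)=\log\max_{i,j}\frac{x_iy_j}{x_jy_i}$. Coordinatewise,
\begin{equation}\label{order}
e^{-\mathbf d(x,y)}y\le x\le e^{\mathbf d(x,y)}y.
\end{equation}
Hence $x\mapsto\log\langle f,x\rangle$ is $1$-Lipschitz for every $f\in\R_+^d\setminus\{0\}$, and so is $x\mapsto\log\|gx\|$ for allowable $g$. For $g>0$, the diameter of $g\cdot\cS$ is
\[
\Delta(g)=\log\max_{i,j,i',j'}\frac{g^{i,j}g^{i',j'}}{g^{i,j'}g^{i',j}}=\Delta(g^\tp).
\]
Put $\Delta(g)=\infty$ for other $g$. By Birkhoff's theorem \cite{Bir57}, an allowable $g$ acts on $\cS^\circ$ with Lipschitz constant at most $\tanh(\Delta(g)/4)\le\min\{1,\Delta(g)\}$.

A matrix $g\in\G_\varkappa$ has $\Delta(g)\le2\log\varkappa$, so it contracts by a fixed factor $c_0<1$. It maps $\cS$ into the compact set
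\[
\cS_\varkappa=\{x\in\cS:x_i\le\varkappa x_j\text{ for all }i,j\},
\]
on which all coordinates are at least $1/(\varkappa d)$. Also $gg'\in\G_\varkappa$ for every allowable $g'$.

Cut the sequence $(g_n)$ into consecutive blocks of length $k$, and call a block \emph{good} if its product is in $\G_\varkappa$. The time $\tau$ is at most the end of the first good block, so it has an exponential tail. If $G_n$ contains $j\ge1$ good blocks, then $\Delta(G_n)\le2c_0^{j-1}\log\varkappa$. Therefore
\begin{equation}\label{contr}
\E\min\{1,\Delta(G_n)\}\le Ca^n.
\end{equation}
In particular the nested sets $g_1\cdots g_n\cdot\cS$ shrink almost surely to a point of $\cS^\circ$. Its law $\nu$ is stationary: $g_1\cdot U$ has law $\nu$ if $U$ is independent of $g_1$. The law of $g_1^\tp$ also satisfies \ref{A1}, which gives the same facts for $\nu^*$.

Let $M>0$. Summing the inequalities that define $\Delta(M)$ over $i',j'$, we get, entrywise,
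\begin{equation}\label{rankone}
e^{-\Delta(M)}M\le\|M\|\,(M\cdot\one)(M^\tp\cdot\one)^\tp\le e^{\Delta(M)}M.
\end{equation}
By the monotonicity of $\rho$, it follows that for allowable $g$,
\begin{equation}\label{rhoapprox}
\big|\log\rho(gM)-\log\|M\|-\log\langle M^\tp\cdot\one,g(M\cdot\one)\rangle\big|\le\Delta(M).
\end{equation}

\begin{lemma}\label{lem-couple}
Let $A,B$ be copies of $G_\ell$, with $A,B,U,V$ and $(g_n)$ independent. For a gauge $F$, put
\[
W=\log F\big((A\cdot U)(B^\tp\cdot V)^\tp\big),\qquad Z_m=\log\|AG_mB\|+W.
\]
Then $W$ has the law of $W_F$, and for all $F$, $m\ge0$ and $0<u\le1$,
\[
\P\big(|\log F(AG_mB)-Z_m|>u\big)\le Ca^\ell/u.
\]
In particular, $\log F(G_n)-T_n$ converges in law to the finite variable $W_F$.
\end{lemma}

\begin{proof}
The first assertion is stationarity. Suppose that $A,B>0$ and let $M=AG_mB$. Then $\Delta(M)\le\Delta(A)$, $\mathbf d(M\cdot\one,A\cdot U)\le\Delta(A)$ and $\mathbf d(M^\tp\cdot\one,B^\tp\cdot V)\le\Delta(B)$. By \eqref{order}, \eqref{rankone} and the properties of $F$,
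\[
|\log F(M)-Z_m|\le2\Delta(A)+\Delta(B).
\]
Now apply \eqref{contr}. For the last assertion, note that $AG_mB$ has the law of $G_{m+2\ell}$.
\end{proof}

Write $x_*=\min_ix_i$ for $x\in\cS^\circ$.

\begin{lemma}\label{lem-bdry}
For all $r>0$,
\begin{align*}
c\,\E\min\{r,L(g_1)\}&\le\max_{i,j}\E\min\{r,|\log(U_iV_j)|\}\\
&\le\E\min\{r,|\log(U_*V_*)|\}\le C\,\E\min\{r,L(g_1)\}.
\end{align*}
\end{lemma}

\begin{proof}
Let $L_1(g)$ be the logarithm of the ratio of $\|g\|$ to the smallest row sum, so that $L(g)=\max\{L_1(g),L_1(g^\tp)\}$. From $x_*\one\le x\le\one$ we get
\begin{equation}\label{minineq}
e^{-L_1(g)}x_*\le(g\cdot x)_*\le e^{-L_1(g)}/x_*.
\end{equation}
Thus $L_1(g_1)\le|\log U_*|+|\log(g_1\cdot U)_*|$, and the two terms on the right have the same law. The function $\min\{r,\cdot\}$ is subadditive, and $|\log U_*|\le\sum_i|\log U_i|$. Together with the same argument for $V$, this proves the first inequality. The second is clear.

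For the third, realize $U$ as $\lim g_1\cdots g_n\cdot\one$. Let $J$ be the first $j$ with $g_{(j-1)k+1}\cdots g_{jk}\in\G_\varkappa$. Iterating the left side of \eqref{minineq} gives
\[
|\log U_*|\le\log(\varkappa d)+\sum_{i\le kJ}L(g_i).
\]
Apply subadditivity, Wald's identity and the bound $L\ge\log2$. The vector $V$ is treated in the same way.
\end{proof}

We shall use the following standard facts of perturbation theory \cite[Chapters IV and VII]{Kato}. Let $Q_0$ be a bounded operator on a Banach space of functions with $Q_0^n=\Pi_0+O(a^n)$, where $\Pi_0\varphi=\pi(\varphi)1$ and $\pi(1)=1$. For $Q$ in a neighbourhood of $Q_0$ one has, uniformly and with a possibly larger $a<1$,
\begin{equation}\label{pert1}
Q^n=\kappa(Q)^n\Pi(Q)+O(a^n).
\end{equation}
Here the eigenvalue $\kappa(Q)$ and its rank-one eigenprojection $\Pi(Q)$ are analytic in $Q$. The differential of $\kappa$ at $Q_0$ is $\mathcal D\mapsto\pi(\mathcal D1)$. Hence
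\begin{equation}\label{pert2}
\kappa(Q+\mathcal D)=\kappa(Q)+\pi(\mathcal D1)+O\big(\|\mathcal D\|^2+\|\mathcal D\|\,\|Q-Q_0\|\big).
\end{equation}

\subsection{Spectral gap properties of the perturbed operator $R_t$}

Let $\mathscr B$ be the Banach algebra of bounded Lipschitz functions on $(\cS^\circ,\mathbf d)$, with norm $\|\varphi\|_\infty+[\varphi]$, where $[\varphi]$ is the Lipschitz constant. For $t\in\R$ define
\[
R_t\varphi(x)=\E\big[\|g_1x\|^{it}\varphi(g_1\cdot x)\big].
\]
The iterate $R_t^n$ is given by the same formula with $G_n$ in place of $g_1$. By \eqref{contr},
\begin{equation}\label{DF}
\|R_t^n\varphi\|_\infty\le\|\varphi\|_\infty,\qquad[R_t^n\varphi]\le|t|\,\|\varphi\|_\infty+Ca^n[\varphi].
\end{equation}

\begin{lemma}\label{lem-gap}
The map $t\mapsto R_t$ is continuous in operator norm. There is $t_0>0$ such that, uniformly in $|t|\le t_0$,
\[
R_t^n=e^{n\Lambda(t)}\Pi_t+O(a^n).
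\]
Here $\Lambda$ and $\Pi_t$ are continuous in $t$, $\Lambda(0)=0$, $\Re\Lambda\le0$, $\Pi_0\varphi=\nu(\varphi)1$ and $R_t\Pi_t=e^{\Lambda(t)}\Pi_t$.
\end{lemma}

\begin{proof}
Put $N(g)=\max\{\|g\|,1/\iota(g)\}$, so that $|\log\|gx\||\le\log N(g)$ on $\cS$. Then
\[
\|R_t-R_s\|\le(1+|s|)\big(\E\min\{2,|t-s|\log N(g_1)\}+|t-s|\big),
\]
which proves continuity. By \eqref{contr}, the oscillation and the Lipschitz constant of $R_0^n\varphi$ are at most $Ca^n\|\varphi\|_{\mathscr B}$. Since $\nu$ is stationary, $R_0^n=\Pi_0+O(a^n)$, and \eqref{pert1} applies. Finally $\Re\Lambda\le0$ by \eqref{DF}.
\end{proof}

With $x_0=\one/d$ we obtain, for $|t|\le t_0$,
\begin{equation}\label{charT}
\E e^{itT_n}=d^{it}R_t^n1(x_0)=d^{it}e^{n\Lambda(t)}\Pi_t1(x_0)+O(a^n).
\end{equation}
In the next lemma, $\supp\nu$ is the support in $\cS^\circ$.

\begin{lemma}\label{lem-arith}
For $t\ne0$ the following are equivalent.

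\noindent{\rm(a)} The spectral radius of $R_t$ is $1$.

\noindent{\rm(b)} There are $\theta\in\R$ and a continuous function $r$ of modulus one on $\supp\nu$ such that $\|gx\|^{it}r(g\cdot x)=e^{i\theta}r(x)$ for $\mu$-almost every $g$ and all $x\in\supp\nu$.

\noindent{\rm(c)} There is $\theta\in\R$ such that, for every $n$, $\rho(G_n)^{it}=e^{in\theta}$ almost surely on $\{G_n>0\}$.

Consequently, under \ref{A3}, $\|R_t^n\|\le Ca^n$ uniformly on each compact subset of $\R\setminus\{0\}$.
\end{lemma}

\begin{proof}
Assume (a). A spectral value $e^{i\theta}$ lies on the boundary of the spectrum, so there are $\varphi_j$ of norm one with $(R_t-e^{i\theta})\varphi_j\to0$. By \eqref{DF}, $\|\varphi_j\|_\infty$ stays away from $0$. Rescale so that $\|\varphi_j\|_\infty=1$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to some $r\in\mathscr B$ with $|r|\le1$ and $R_tr=e^{i\theta}r$. Since
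\[
1=\|R_t^k\varphi_j\|_\infty+o(1)\le1-p+p\max_{\cS_\varkappa}|\varphi_j|+o(1),
\]
we have $\max_{\cS_\varkappa}|r|=1$. As $|r|\le R_0^n|r|\to\nu(|r|)$, it follows that $|r|=1$ on $\supp\nu$. For $x\in\supp\nu$, equality in the triangle inequality gives the identity of (b) for almost every $g$. By stationarity, almost every $g$ preserves $\supp\nu$. Continuity and separability now give (b).

Assume (b). If $G_n>0$, its Perron vector $\lim_jG_n^j\cdot x$ belongs almost surely to $\supp\nu$. Iterating (b) and evaluating at this vector gives (c).

Assume (c). Then $|\E\rho(G_{2n})^{it}|\to1$. By \eqref{rhoapprox} with $M=G_n$ and by \eqref{contr},
\[
|\E\rho(G_{2n})^{it}|\le(1+|t|)\big(\|R_t^n\|+Ca^n\big).
\]
The spectral radius is at most $1$ by \eqref{DF}, so (a) follows. The last assertion follows from the continuity of $R_t$ and compactness.
\end{proof}

\section{Spectral gap theory for the stopped product}

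Let $\tau_0=0$, and let $\tau_j$ be the first $n>\tau_{j-1}$ with $g_n\cdots g_{\tau_{j-1}+1}\in\G_\varkappa$. These products, together with their lengths, are independent copies of $(G_\tau,\tau)$. Let $Y_j$ be the logarithms of their norms. For $h\in\G_\varkappa$ and $g\in\G$ we have $\|g\|\|h\|/(\varkappa d)\le\|gh\|\le\|g\|\|h\|$. This and the definition of $N(g)$ give
\begin{equation}\label{additive}
\Big|T_{\tau_j}-\sum_{i\le j}Y_i\Big|\le j\log(\varkappa d),\qquad|T_{n+1}-T_n|\le\log N(g_{n+1}).
\end{equation}
We shall also use the implication
\begin{equation}\label{renew}
g_{n+k}\cdots g_{n+1}\in\G_\varkappa\quad\Longrightarrow\quad\text{some }\tau_j\text{ lies in }(n,n+k].
\end{equation}

\subsection{Proof of Proposition \ref{prop-mom}}

Suppose that $\E|Y|^q<\infty$. Let $\Omega_n$ be the event that $g_{n+k}\cdots g_{n+1}\in\G_\varkappa$ and $N(g_{n+i})\le K$ for $1\le i\le k$. For $K$ large it has positive probability. This probability does not depend on $n$, and $\Omega_n$ is independent of $T_n$. The first $\tau_j>n$ has index $j\le n+1$. Hence \eqref{additive} and \eqref{renew} give
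\[
|T_n|1_{\Omega_n}\le\sum_{i\le n+1}|Y_i|+Cn,
\]
and so $\E|T_n|^q\le Cn^q$.

Conversely, suppose that $\E|T_m|^q<\infty$ for $m<2^d$. With $\log^-x=\max\{0,-\log x\}$, define
\[
\beta(g_1,\dots,g_n)=\min_{i_0,\dots,i_n}\ \max_{1\le j\le n}\log^-g_j^{i_j,i_{j-1}}.
\]
Writing $\|G_n\|$ as a sum over the paths $(i_0,\dots,i_n)$, we obtain
\begin{equation}\label{bottle}
e^{-n\beta(g_1,\dots,g_n)}\le\|G_n\|\le d^{n+1}e^{-\beta(g_1,\dots,g_n)}\prod_{j\le n}\max\{1,\|g_j\|\}.
\end{equation}
The upper bound shows that $\beta(g_1,\dots,g_m)\in L^q$ for $m<2^d$.

We reduce long words to short ones by the subset construction of automata theory. Given $x>0$, put $I_0=\{1,\dots,d\}$ and
\[
I_j=\{i:\log^-g_j^{i,i'}<x\text{ for some }i'\in I_{j-1}\}.
\]
Then $\beta(g_1,\dots,g_n)\ge x$ if and only if $I_n=\emptyset$. If $I_j=I_{j'}$ with $j<j'$, deleting $g_{j+1},\dots,g_{j'}$ does not change the final set. After such deletions all the sets are distinct, so fewer than $2^d$ matrices remain. Thus $\beta(g_1,\dots,g_n)$ is at most the largest value of $\beta$ on subsequences of length less than $2^d$. By \eqref{bottle} and submultiplicativity,
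\[
|T_n|\le\sum_{j\le n}\log^+\|g_j\|+n\sum_{m<2^d}\ \sum_{j_1<\dots<j_m\le n}\beta(g_{j_1},\dots,g_{j_m}).
\]
On $\{\tau=n\}$, none of the first $\lfloor(n-1)/k\rfloor$ blocks is good. Each term on the right is independent of the blocks that contain none of its indices, and this excludes fewer than $2^d$ blocks. Minkowski's inequality therefore gives
\[
\|T_n1_{\{\tau=n\}}\|_{L^q}\le Cn^{2^d}a^n.
\]
Summing over $n$, we get $\E[e^{c\tau}|Y|^q]<\infty$ for small $c$.

Finally, suppose that $\log^+\|g_1\|\in L^3$. Since $Y^+\le\sum_j1_{\{\tau\ge j\}}\log^+\|g_j\|$ and $\{\tau\ge j\}$ is independent of $g_j$, we have $Y^+\in L^3$. Then \ref{A2} forces $Y^-\in L^3$ by monotone convergence. The converse is clear. \qed

\subsection{Spectral gap properties of the induced operator $Q_t$}

We now work on the Banach algebra of Lipschitz functions on $\cS_\varkappa$. The random function $\xi(x)=\log\|G_\tau x\|-Y$ is $1$-Lipschitz and takes values in $[-\log(\varkappa d),0]$. For complex $z,s$ with $|s|\le1$, define the random operator
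\[
M_{z,s}\varphi(x)=e^{-z\tau+s\xi(x)}\varphi(G_\tau\cdot x).
\]
It satisfies
\begin{equation}\label{Mbound}
\|M_{z,s}\|\le Ce^{|z|\tau},\qquad\|M_{z,s}-M_{0,0}\|\le C(|z|+|s|)\tau e^{|z|\tau}.
\end{equation}
For small real $t$, put $Q_t=\E[e^{itY}M_{\Lambda(t),it}]$. Expectations of operators are taken pointwise in $\varphi$ and $x$. The Markov operator $Q_0$ satisfies $[Q_0\varphi]\le c_0[\varphi]$. As $\cS_\varkappa$ is compact, it has an invariant probability measure $\pi$ and $Q_0^n=\pi(\cdot)1+O(c_0^n)$. So \eqref{pert1} and \eqref{pert2} apply near $Q_0$. By \eqref{Mbound},
\begin{equation}\label{Qclose}
\|Q_t-Q_0\|\le C\big(\E|e^{itY}-1|+|t|+|\Lambda(t)|\big)\to0\quad\text{as }t\to0.
\end{equation}

Let $r_t=\Pi_t1$. The sequence $e^{-n\Lambda(t)}\|G_nx\|^{it}r_t(G_n\cdot x)$ is a martingale. Up to time $\tau$ it is dominated by $Ce^{|\Lambda(t)|\tau}$, which is integrable for small $t$. Optional stopping gives $Q_tr_t=r_t$ on $\cS_\varkappa$. Since $r_t$ is close to $1$, \eqref{pert1} implies that for small $t$,
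\begin{equation}\label{kappaone}
\kappa(Q_t)=1.
\end{equation}
This equation determines $\Lambda$. Let $\chi(u)=e^{iu}-1-iu+u^2/2$, so that $|\chi(u)|\le\min\{u^2,|u|^3\}$.

\begin{proposition}\label{prop-Lambda}
If $\E Y^2<\infty$, there are $\lambda,c_3\in\R$ and $\sigma\ge0$ such that, as $t\to0$,
\begin{equation}\label{Lambda}
\Lambda(t)=i\lambda t-\frac{\sigma^2t^2}2+\frac{c_3(it)^3}6+\frac{\E\chi(tY)}{\E\tau}+o(|t|^3).
\end{equation}
Moreover $\lambda\E\tau=\E Y+\pi(\E\xi)$, and \eqref{CLT} holds.
\end{proposition}

\begin{proof}
By Proposition \ref{prop-mom}, $\E[e^{c\tau}(1+Y^2)]<\infty$. Expanding $M_{z,s}$ in a power series shows that
\[
\mathcal A_{z,s}=\E[(1+sY+s^2Y^2/2)M_{z,s}]
\]
is analytic near $(0,0)$. So is $K(z,s)=\kappa(\mathcal A_{z,s})$. We have $K(0,0)=1$ and
\[
\partial_zK(0,0)=-\E\tau,\qquad\partial_sK(0,0)=\E Y+\pi(\E\xi).
\]
For real $z,s$ the operator $\mathcal A_{z,s}$ is real, and hence so is its only eigenvalue near $1$. The implicit function theorem gives an analytic solution
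\[
z_0(s)=\lambda s+c_2s^2/2+c_3s^3/6+O(s^4)
\]
of $K(z_0(s),s)=1$, with real coefficients and with the stated value of $\lambda$.

Put $z=\Lambda(t)$. Then $Q_t=\mathcal A_{z,it}+\mathcal D$, where $\mathcal D=\E[\chi(tY)M_{z,it}]$. By \eqref{Mbound} and dominated convergence,
\[
\|\mathcal D\|=o(t^2),\qquad\pi(\mathcal D1)=\E\chi(tY)+o(t^2)(|z|+|t|).
\]
Hence \eqref{pert2} and \eqref{kappaone} give $1=K(z,it)+\E\chi(tY)+o(t^2)(|z|+|t|)$. Comparing with $K(z_0(it),it)=1$, we get
\[
(z-z_0(it))\big(\E\tau+O(|z|+|t|)\big)=\E\chi(tY)+o(t^2)(|z|+|t|).
\]
Since $z\to0$ and $\E\chi(tY)=o(t^2)$, this shows first that $z=O(t)$. It then gives
\[
z-z_0(it)=\E\chi(tY)/\E\tau+o(|t|^3).
\]
As $\Re\Lambda\le0$, we have $c_2=\sigma^2\ge0$. This proves \eqref{Lambda}, and \eqref{CLT} follows from \eqref{charT}.
\end{proof}

The next result is a converse. It allows us to start with no moment assumption.

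\begin{proposition}\label{prop-nec}
Suppose that $(\log F(G_n)-n\lambda')/\sqrt n$ converges in law to $\mathcal N(0,\sigma'^2)$ for some gauge $F$, $\lambda'\in\R$ and $\sigma'>0$. Then $\E Y^2<\infty$, $\lambda'=\lambda$ and $\sigma'=\sigma$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-couple} the same convergence holds for $T_n$. Put $u_n(t)=n\Lambda(t/\sqrt n)-i\lambda't\sqrt n$. By \eqref{charT}, $e^{u_n(t)}\to e^{-\sigma'^2t^2/2}$ uniformly on $[-1,1]$. Since $u_n$ is continuous and $u_n(0)=0$, also $u_n(t)\to-\sigma'^2t^2/2$ uniformly there. Hence $\Lambda(t)=i\lambda't+O(t^2)$.

Let $h_j(t)=\E|e^{itY}-1|^j$. By \eqref{pert2}, \eqref{Qclose} and \eqref{kappaone},
\[
1=\pi(Q_t1)+O(h_1(t)^2+t^2)=\int\E e^{it(Y+\xi(x)-\lambda'\tau)}\pi(dx)+O(h_1(t)^2+t^2).
\]
Take real parts and use $2(1-\cos u)=|e^{iu}-1|^2$. Since $\xi$ is bounded and $\E\tau^2<\infty$, we obtain $h_2(t)\le C(h_1(t)^2+t^2)$. On the other hand, for every $x>0$,
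\[
h_1(t)\le x|t|+\big(\P(|Y|>x)\,h_2(t)\big)^{1/2}.
\]
For $x$ large enough these two bounds give $h_2(t)=O(t^2)$. By Fatou's lemma, $\E Y^2<\infty$. The constants are identified by \eqref{CLT}.
\end{proof}

\subsection{The variance and the drift}

\begin{lemma}\label{lem-sigma}
If $\E Y^2<\infty$ and \ref{A3} holds, then $\sigma>0$.
\end{lemma}

\begin{proof}
The function $u(x)=\E[Y+\xi(x)-\lambda\tau]$ has $\pi(u)=0$, so $\vartheta=\sum_{j\ge0}Q_0^ju$ is Lipschitz. The random function
\[
\zeta(x)=\log\|G_\tau x\|-\lambda\tau+\vartheta(G_\tau\cdot x)-\vartheta(x)
\]
satisfies $\E\zeta(x)=0$, $[\zeta]\le C$ and $\E\|\zeta\|_\infty^2<\infty$. Suppose that $\sigma=0$, so that $\Lambda(t)=i\lambda t+o(t^2)$. Then, in Lipschitz norm,
\[
(Q_t-1)e^{it\vartheta}=e^{it\vartheta}\big(\E e^{it\zeta+\tau(i\lambda t-\Lambda(t))}-1\big)=-\frac{t^2}2\E\zeta^2+o(t^2).
\]
By \eqref{kappaone}, $\Pi(Q_t)$ annihilates the left side. Dividing by $t^2$ and letting $t\to0$ gives $\pi(\E\zeta^2)=0$.

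Start the chain $(G_{\tau_j}\cdot x)_j$ from the law $\pi$ and sum the identities $\zeta=0$ along it. This gives $\sup_j|T_{\tau_j}-\lambda\tau_j|\le C$ almost surely. By \eqref{renew}, the waiting time from $n$ to the next $\tau_j$ is tight. By \eqref{additive}, the sequence $T_n-n\lambda$ is then tight. But Lemma \ref{lem-arith} shows that its characteristic function tends to $0$ at every $t\ne0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-drift}
If $\E Y^2<\infty$, then $b_0:=-\E\log\langle V,U\rangle$ is finite and $\E T_n-n\lambda\to b_0$.
\end{lemma}

\begin{proof}
By \eqref{charT}, $\E e^{itT_{n+1}}-e^{\Lambda(t)}\E e^{itT_n}=O(a^n)$. Since $\E T_n^2\le Cn^2$, Taylor's formula gives
\[
|t|\,|\E T_{n+1}-\E T_n-\lambda|\le C(a^n+n^2t^2),\qquad|t|\le t_0.
\]
Taking $t=t_0a^{n/2}$, we see that $\E T_n-n\lambda$ has a finite limit $b'$.

Let $(g_n')$ be an independent copy of $(g_n)$. Put $B_n=g_1\cdots g_n$, $A_n=g_n'\cdots g_1'$ and
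\[
X_n=-\log\langle A_n^\tp\cdot\one,B_n\cdot\one\rangle=\log\|A_n\|+\log\|B_n\|-\log\|A_nB_n\|.
\]
Then $\E X_n=2\E T_n-\E T_{2n}\to b'$, and $X_n$ converges almost surely to a copy of $-\log\langle V,U\rangle$. Moreover $\E X_n^2\le Cn^2$ and $|X_{n+1}-X_n|\le\Delta(A_n)+\Delta(B_n)$. Use \eqref{contr} where this sum is at most $1$, and the Cauchy--Schwarz inequality elsewhere. This gives $\E|X_{n+1}-X_n|\le Cna^{n/2}$. So $X_n$ converges in $L^1$, and $b'=b_0$.
\end{proof}

\section{Proof of the Edgeworth expansion and the Berry--Esseen theorem}

\subsection{An expansion under a second moment}

In this subsection we assume \ref{A1}, $\E Y^2<\infty$ and $\sigma>0$. By dominated convergence, $\delta_n\to0$. Define
\begin{align*}
\Gamma_n(y)&=\frac n{\E\tau}\E\Big[\Phi\Big(y-\frac Y{\sigma\sqrt n}\Big)-\Phi(y)+\frac Y{\sigma\sqrt n}\phi(y)-\frac{Y^2}{2\sigma^2n}\phi'(y)\Big],\\
H_n(y)&=\E\Phi\Big(y-\frac{W_F}{\sigma\sqrt n}\Big)+\Gamma_n(y)+\Big(\frac{c_3(1-y^2)}{6\sigma^3}-\frac{b_0}\sigma\Big)\frac{\phi(y)}{\sqrt n}.
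\end{align*}
The function $\Gamma_n$ is Hall's leading term for $Y$. Let $\delta_n'$ be the sum of the first two terms in $\delta_n$. By Taylor's formula, uniformly in $y$,
\begin{equation}\label{Gamma}
\Gamma_n(y)=\frac{\E[Y^3;|Y|\le\sqrt n]}{6\sigma^3\sqrt n\,\E\tau}(1-y^2)\phi(y)+O(\delta_n').
\end{equation}
Taylor's formula also shows that $H_n'$ is bounded in $L^1$ and in $L^\infty$, uniformly in $n$ and $F$. Write $\widehat H(t)=\int e^{ity}dH(y)$. With $s=t/(\sigma\sqrt n)$,
\begin{equation}\label{Hhat}
\begin{gathered}
\widehat H_n(t)=e^{-t^2/2}\big(\E e^{isW_F}+ib_0s+\Theta_n(t)\big),\\
\Theta_n(t)=\frac{nc_3(is)^3}6+\frac{n\E\chi(sY)}{\E\tau}.
\end{gathered}
\end{equation}
Splitting at $|Y|=\sqrt n$ gives
\begin{equation}\label{Theta}
|\Theta_n(t)|\le C(\delta_n+n^{-1/2})(t^2+t^4).
\end{equation}

\begin{proposition}\label{prop-master}
With $C$ and $o(1)$ independent of the gauge $F$,
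\[
\|\Phi_{n,F}-H_n\|_\infty\le Cn^{-1/2}+o(1)\,\ee_n(F).
\]
Under \ref{A3}, the term $Cn^{-1/2}$ can be omitted.
\end{proposition}

\begin{proof}
Write $\ee_n=\ee_n(F)$ and $w_n=w_n(F)$. All estimates below are uniform in $F$. We use Lemma \ref{lem-couple} with $\ell=\lceil\log^2n\rceil$, so that $a^\ell$ decays faster than any power of $n$. Let $\widetilde\Phi_n$ be the distribution function of $(Z_{n-2\ell}-n\lambda)/(\sigma\sqrt n)$. By that lemma, for large $n$ and all $y$,
\begin{equation}\label{sandwich}
\widetilde\Phi_n(y-1/n)-1/n\le\Phi_{n,F}(y)\le\widetilde\Phi_n(y+1/n)+1/n.
\end{equation}
Since $H_n'$ is bounded, it suffices to prove the result for $\widetilde\Phi_n$. Put
\[
\Upsilon_m(s)=\E e^{is(Z_m-(m+2\ell)\lambda)},\qquad\Lambda_0(s)=\Lambda(s)-i\lambda s.
\]

\emph{Step 1: shortening the product.}
The function $\varphi_A(x)=\|Ax\|^{is}$ has norm at most $1+|s|$ in $\mathscr B$, whatever the allowable matrix $A$. Conditioning on $A,B,U,V$, we get
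\begin{equation}\label{condition}
\Upsilon_m(s)=e^{-is(m+2\ell)\lambda}\,\E\big[e^{isW}\|B\|^{is}R_s^m\varphi_A(B\cdot\one)\big].
\end{equation}
By Lemma \ref{lem-gap}, for $|s|\le t_0$ the quantities $\Upsilon_{n-2\ell}(s)$ and $e^{(n-3\ell)\Lambda_0(s)}\Upsilon_\ell(s)$ differ by $O(a^\ell)$. Each of them also equals $\E e^{isW}+O(n|s|)$, because $\E|T_m|\le Cm$. Therefore
\begin{equation}\label{step1}
\big|\Upsilon_{n-2\ell}(s)-e^{(n-3\ell)\Lambda_0(s)}\Upsilon_\ell(s)\big|\le C(na^\ell|s|)^{1/2}.
\end{equation}

\emph{Step 2: the short product.}
From now on $s=t/(\sigma\sqrt n)$. Let $X=\log\|AG_\ell B\|-3\ell\lambda$. By Proposition \ref{prop-mom} and Lemma \ref{lem-drift}, $\E X^2\le C\ell^2$ and $\E X\to b_0$. We have
\[
\Upsilon_\ell(s)=\E e^{isW}+\E(e^{isX}-1)+\E\big[(e^{isW}-1)(e^{isX}-1)\big].
\]
The second term is $is\E X+O(s^2\ell^2)$. Since $\E|e^{isW}-1|\le C(1+|t|)w_n$, the Cauchy--Schwarz inequality bounds the third term by $C|s|\ell\,((1+|t|)w_n)^{1/2}$. Now $(w_n/n)^{1/2}\le n^{-1/4}\ee_n$. Hence, uniformly in $t$,
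\begin{equation}\label{step2}
\Upsilon_\ell(s)=\E e^{isW_F}+ib_0s+o(\ee_n)(|t|+t^2).
\end{equation}
In particular $|\Upsilon_\ell(s)-1|\le C\ee_n(1+t^2)$.

\emph{Step 3: the eigenvalue.}
Let $u=(n-3\ell)\Lambda_0(s)+t^2/2$. By \eqref{Lambda},
\[
u=\Theta_n(t)+n^{-1/2}|t|^3\eta(s)+O(\ell t^2/n),
\]
where $\eta$ is bounded and $\eta(s)\to0$ as $s\to0$. Since $\Lambda_0(s)=-\sigma^2s^2/2+o(s^2)$, there is $s_0\in(0,t_0]$ such that $|u|\le t^2/4$ for $|s|\le s_0$ and large $n$. Using $|e^u-1-u|\le|u|^2e^{|u|}$ and \eqref{Theta}, we obtain, uniformly for $|s|\le s_0$,
\[
e^{(n-3\ell)\Lambda_0(s)}=e^{-t^2/2}(1+\Theta_n(t))+o(\ee_n)|t|e^{-t^2/8}.
\]
Multiply this by $\Upsilon_\ell(s)$. By \eqref{Theta}, the cross term $e^{-t^2/2}\Theta_n(t)(\Upsilon_\ell(s)-1)$ is absorbed in the remainder. With \eqref{Hhat}, \eqref{step1} and \eqref{step2}, we get for $|s|\le s_0$
\begin{equation}\label{fourier}
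|\Upsilon_{n-2\ell}(s)-\widehat H_n(t)|\le o(\ee_n)|t|e^{-t^2/8}+C(na^\ell|s|)^{1/2}.
\end{equation}

\emph{Step 4: smoothing.}
The function $H_n$ has bounded variation, a bounded derivative, and limits $0$ and $1$ at $-\infty$ and $+\infty$. Esseen's inequality \cite[Chapter V, Theorem 2]{Pet75} gives, for every $s_1>0$,
\[
\|\widetilde\Phi_n-H_n\|_\infty\le C\int_{|t|\le s_1\sigma\sqrt n}\frac{|\Upsilon_{n-2\ell}(s)-\widehat H_n(t)|}{|t|}\,dt+\frac C{s_1\sqrt n},
\]
with $C$ independent of $s_1$. For $s_1=s_0$ the integral is $o(\ee_n)$ by \eqref{fourier}. This proves the first assertion.

Assume \ref{A3} and fix any $s_1>s_0$. On $s_0\le|s|\le s_1$, the term $\Upsilon_{n-2\ell}(s)$ is exponentially small in $n$, by \eqref{condition} and Lemma \ref{lem-arith}. So is $\widehat H_n(t)$, by \eqref{Hhat} and \eqref{Theta}. The integral is thus still $o(\ee_n)$. Since $s_1$ is arbitrary, the second assertion follows.
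\end{proof}

\subsection{Proof of Theorem \ref{thm-rate} and Corollary \ref{cor-BE}}

For the lower bound we must show that the contributions of $Y$ and $W_F$ cannot cancel. We do this with four real $C^\infty$ test functions supported in $[-1,1]$.

Let $\omega$ be a smooth even probability density supported in $[-1/2,1/2]$, with characteristic function $\widehat\omega$. Put $\psi_0=2\omega-\omega*\omega$. Then
\begin{equation}\label{psi0}
1-\int e^{itx}\psi_0(t)\,dt=(1-\widehat\omega(x))^2\ge c\min\{1,x^4\}.
\end{equation}
The identity also shows that $\int\psi_0=1$ and $\int t^m\psi_0(t)\,dt=0$ for $m=1,2,3$. Choose $\psi_1,\psi_2,\psi_3$ with $\int t^m\psi_j(t)\,dt=1_{\{j=m\}}$ for $1\le j,m\le3$. If $H$ has bounded variation, then
\begin{equation}\label{test}
\Big|\int\psi_j(t)e^{\sigma^2t^2/2}\widehat H(\sigma t)\,dt\Big|\le C\|H\|_\infty,\qquad0\le j\le3.
\end{equation}
Indeed, the integral equals $\int h_j\,dH=-\int h_j'H\,dy$ for a fixed Schwartz function $h_j$.

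\begin{lemma}\label{lem-lower}
Let $W\le0$ be any real random variable. Put $\bar W=W/\sqrt n$, $\bar Y=Y/\sqrt n$, $n'=n/\E\tau$, and
\begin{gather*}
\Psi(t)=\E(e^{it\bar W}-1)+n'\E\chi(t\bar Y),\qquad I_j=\int\psi_j(t)\Psi(t)\,dt,\\
\gamma=\E\min\{1,\bar W^4\}+n'\E\min\{1,\bar Y^4\}.
\end{gather*}
With constants independent of $n$ and $W$,
\begin{align}
&\gamma\le C|I_0|,\label{low1}\\
&I_1=i\E[\bar W;|\bar W|\le1]+O\big(\gamma+(\gamma\delta_n)^{1/2}\big),\label{low2}\\
&\delta_n+\E\min\{1,|\bar W|\}\le C\big(|I_0|+|I_1|+|I_2|+|I_3|\big).\label{low3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{psi0}, $-I_0=\E(1-\widehat\omega(\bar W))^2+n'\E(1-\widehat\omega(\bar Y))^2$, which gives \eqref{low1}. For $|t|\le1$, Taylor's formula gives $\Psi(t)=ip_1t+p_2t^2/2+p_3(it)^3/6+O(\gamma)$, where
\begin{align*}
p_1&=\E[\bar W;|\bar W|\le1]-n'\E[\bar Y;|\bar Y|>1],\\
p_2&=-\E[\bar W^2;|\bar W|\le1]+n'\E[\bar Y^2;|\bar Y|>1],\\
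p_3&=\E[\bar W^3;|\bar W|\le1]+n'\E[\bar Y^3;|\bar Y|\le1].
\end{align*}
By the Cauchy--Schwarz inequality, $n'\E[|\bar Y|;|\bar Y|>1]\le C(\gamma\delta_n)^{1/2}$. This proves \eqref{low2}.

Let $I=\sum_j|I_j|$ and $w=\E\min\{1,|\bar W|\}$. Since $W$ has constant sign, \eqref{low1} and \eqref{low2} give $w\le C(I+(I\delta_n)^{1/2})$. The formulas for $p_2$ and $p_3$ give
\[
\delta_n\le C(|p_2|+|p_3|+w+\gamma)\le C(I+w).
\]
These two inequalities imply \eqref{low3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rate}]
By \eqref{Gamma}, $\|H_n-\Phi\|_\infty\le C\ee_n(F)$. With Proposition \ref{prop-master}, this is the upper bound in \eqref{rateF}.

On a bounded family, replacing $F$ by $F/F(\one\one^\tp)$ changes $D_n(F)$ and $w_n(F)$ by $O(n^{-1/2})$. We may therefore assume that $F(\one\one^\tp)=1$, so that $W_F\le0$. Use the notation of Lemma \ref{lem-lower} with $W=W_F$. Apply \eqref{test} to $\widetilde\Phi_n-\Phi$, whose supremum norm is at most $D_n(F)+O(1/n)$ by \eqref{sandwich}. In view of \eqref{fourier} and \eqref{Hhat}, we obtain
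\begin{equation}\label{Ij}
I_j+\frac1{\sqrt n}\int\psi_j(t)\Big(ib_0t+\frac{c_3(it)^3}6\Big)dt=O(D_n(F))+o(\ee_n(F)),\quad0\le j\le3.
\end{equation}
By \eqref{low3}, $\ee_n(F)\le C(D_n(F)+n^{-1/2})+o(\ee_n(F))$. This proves \eqref{rateF}.

We next show that
\begin{equation}\label{diag}
\liminf_{n\to\infty}\sqrt n\,D_n(e_1,e_1)>0.
\end{equation}
Let $F(g)=g^{1,1}$, and suppose that $\sqrt nD_n(F)\to0$ along a subsequence. Along it, $\ee_n(F)=O(n^{-1/2})$ by \eqref{rateF}, so $\E|W_F|<\infty$ by monotone convergence. By \eqref{Ij}, $\sqrt nI_0\to0$ and $\sqrt nI_1\to-ib_0$. Then \eqref{low1} and \eqref{low2} give $\E W_F+b_0=0$. This is impossible, because $U_1V_1<\langle V,U\rangle$ almost surely. So \eqref{diag} holds.

For the coefficient given by $f,v\in\cS$, we have
\begin{equation}\label{Wfv}
W_F=\log\big(\langle f,U\rangle\langle V,v\rangle\big)\in[\log(U_*V_*),0].
\end{equation}
Now \eqref{ratecoef} follows from \eqref{rateF}, \eqref{diag}, Lemma \ref{lem-bdry} with $r=\sqrt n$, and the bound $L\ge\log2$.
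\end{proof}

\begin{lemma}\label{lem-A1}
Let $\mu$ be any law on $\G$. Suppose that $\max_{i,j}D_n(e_i,e_j)\to0$ for some $\lambda\in\R$ and $\sigma>0$. Then \ref{A1} holds, $\E Y^2<\infty$, and $\lambda,\sigma$ are the constants of \eqref{CLT}.
\end{lemma}

\begin{proof}
Letting $y\to-\infty$ gives $\P(G_n^{i,j}=0)\le D_n(e_i,e_j)$. Hence $\P(G_n>0)\to1$. If $G_n>0$, then $g_n$ has no zero row and $g_1$ has no zero column. This proves \ref{A1}. The rest follows from Proposition \ref{prop-nec}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-BE}]
By Lemma \ref{lem-A1}, either side of the equivalence implies the hypotheses of Theorem \ref{thm-rate}. It remains to decide when the right side of \eqref{ratecoef} is $O(n^{-\alpha/2})$.

We have $n\P(|Y|>\sqrt n)\le\delta_n$, so the tail bound on $Y$ is necessary. Conversely, by integration by parts, this tail bound gives $\delta_n'=O(n^{-\alpha/2})$, and also $\delta_n=O(n^{-\alpha/2})$ if $\alpha<1$. If $\alpha=1$, what remains is the boundedness of $\E[Y^3;|Y|\le\sqrt n]$. The tail bound lets us replace $\sqrt n$ by a real variable.

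Finally, $\E\min\{r,L(g_1)\}=O(r^{1-\alpha})$ is equivalent to $\P(L(g_1)>x)=O(x^{-\alpha})$ if $\alpha<1$, and to \ref{A4} if $\alpha=1$.
\end{proof}

\subsection{Proof of Theorems \ref{thm-gauge} and \ref{thm-main}}

\begin{proof}[Proof of Theorem \ref{thm-gauge}]
We start with two observations. If $\E|W_F|<\infty$, then $w_n(F)=O(n^{-1/2})$ and
\begin{equation}\label{shift}
\sup_y\Big|\E\Phi\Big(y-\frac{W_F}{\sigma\sqrt n}\Big)-\Phi(y)+\frac{\E W_F}{\sigma\sqrt n}\phi(y)\Big|=o(n^{-1/2}).
\end{equation}
Indeed the left side is at most $C\E\min\{|W_F|/\sqrt n,W_F^2/n\}$. Both bounds are uniform when the $W_F$ are uniformly integrable. Also, by integration by parts, $x^3\P(|Y|>x)\to0$ implies $\E Y^2<\infty$ and $\delta_n'=o(n^{-1/2})$.

Assume \ref{A2} and $\E|W_F|<\infty$. Then $\sigma>0$ by Lemma \ref{lem-sigma}, and $\ee_n(F)=O(n^{-1/2})$. Proposition \ref{prop-master}, \eqref{Gamma} and \eqref{shift} give \eqref{EdgeF} with the asserted uniformity. The constants are $b_F=\E W_F+b_0$ and
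\begin{equation}\label{m3}
m_3=c_3+\frac1{\E\tau}\lim_{x\to\infty}\E[Y^3;|Y|\le x].
\end{equation}
By \eqref{Lambda}, $m_3$ is also the coefficient of $(it)^3/6$ in the expansion of $\Lambda$ at $0$.

Conversely, assume \eqref{EdgeF}. By Proposition \ref{prop-nec}, $\E Y^2<\infty$ and $\lambda,\sigma$ are the constants of \eqref{CLT}. By \eqref{rateF}, $\ee_n(F)=O(n^{-1/2})$, so $\E|W_F|<\infty$. Compare \eqref{EdgeF} with Proposition \ref{prop-master} and use \eqref{shift}. We find a polynomial $P$ of degree at most two such that
\begin{equation}\label{GammaP}
\|\Gamma_n-n^{-1/2}P\phi\|_\infty=o(n^{-1/2}).
\end{equation}
The function $e^{t^2/2}\widehat{P\phi}(t)$ is a polynomial of degree at most three that vanishes at $0$. It therefore contributes nothing to \eqref{test} for $j=0$. Apply \eqref{test} to the function in \eqref{GammaP}, and then \eqref{low1} with $W=0$. This gives $n\P(|Y|>\sqrt n)=o(n^{-1/2})$, that is, $x^3\P(|Y|>x)\to0$.

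Hence $\delta_n'=o(n^{-1/2})$. By \eqref{Gamma} and \eqref{GammaP} at $y=0$, the sequence $\E[Y^3;|Y|\le\sqrt n]$ converges. For $\sqrt n\le x\le\sqrt{n+1}$, the truncated moment changes by at most $(n+1)^{3/2}\P(|Y|>\sqrt n)=o(1)$. This proves \ref{A2}.
\end{proof}

For the necessity of \ref{A3} we need one more observation. Suppose that \ref{A1} holds, $\E Y^2<\infty$, and \ref{A3} fails. By \eqref{CLT} and Lemma \ref{lem-couple}, $(\log\rho(G_n)-n\lambda)/\sqrt n$ is tight. On $\{G_n>0\}$, the variable $\log\rho(G_n)$ lies in $t^{-1}(n\theta+2\pi\mathbb Z)$. So, with probability at least $1/2$, it takes one of $O(\sqrt n)$ given values. Thus, for large $n$,
\begin{equation}\label{atom}
\sup_x\P(\log\rho(G_n)=x)\ge cn^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Assume (ii). By Lemma \ref{lem-bdry}, $\log(U_*V_*)$ is integrable. By \eqref{Wfv}, $|W_F|\le C+|\log(U_*V_*)|$ for all coefficients with $f,v$ in a given compact subset of $\R^d_+\setminus\{0\}$. Theorem \ref{thm-gauge} gives (i), the uniformity on compact sets, and the formula for $b(f,v)$.

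Assume (i). Corollary \ref{cor-BE} gives \ref{A1}, \ref{A4} and $\E Y^2<\infty$. Taking $y=0$ and one large $n$ in \eqref{Edge} shows that $b$ is bounded. It then follows from \eqref{Edge} that
\[
\sup_{f,v\in\cS}\ \sup_x\P\big(|\log\langle f,G_nv\rangle-x|\le1/n\big)=o(n^{-1/2}).
\]
Apply \eqref{rhoapprox} with $M=G_n$ and $g=g_{2n}\cdots g_{n+1}$, and condition on $G_n$. With \eqref{contr}, this gives
\[
\sup_x\P(\log\rho(G_{2n})=x)\le\P(\Delta(G_n)>1/n)+o(n^{-1/2})=o(n^{-1/2}).
\]
So \eqref{atom} is false, and \ref{A3} holds. Finally, Theorem \ref{thm-gauge} applied to any coefficient gives \ref{A2}.
\end{proof}

\section{Proof of Theorem \ref{thm-rho}}

For the spectral radius and the trace, $W_F=\log\langle V,U\rangle\le0$. For the norm, $W_F=0$. By Lemma \ref{lem-drift}, these variables are integrable as soon as $\E Y^2<\infty$. Part 2 therefore follows from \eqref{rateF}.

Under \ref{A2} and \ref{A3}, Theorem \ref{thm-gauge} gives \eqref{EdgeF} for $F=\rho$, with $b_\rho=\E W_\rho+b_0=0$. Conversely, suppose that \eqref{EdgeF} holds for $\rho$. Then $\E Y^2<\infty$ by Proposition \ref{prop-nec}. The approximating function in \eqref{EdgeF} is continuous, so the atoms of $\log\rho(G_n)$ have mass $o(n^{-1/2})$, uniformly. In view of \eqref{atom}, \ref{A3} holds. Theorem \ref{thm-gauge} then gives \ref{A2}. \qed

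\end{document}
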